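\documentclass[10pt,journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\wdeg}{\operatorname{wdeg}}
\newcommand{\ON}[1]{\mathcal{O}(#1)}
\newcommand{\OT}[1]{\widetilde{\mathcal{O}}(#1)}
\newcommand{\Gen}{\textsc{Generate}}
\newcommand{\Sam}{\textsc{Sample}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{algo}{Algorithm}
\newtheorem{note}{Note}

\begin{document}
\title{Faster Guruswami--Sudan Interpolation\\ Based on Frobenius Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a Reed--Solomon code of length $n$, a multiplicity $s$ and a list size $\ell$, the Guruswami--Sudan interpolation step imposes about $s^2n/2$ linear conditions. The fastest known algorithms solve it in $\OT{\ell^{\omega-1}s^2n}$ field operations, where $\omega$ is an exponent for matrix multiplication. We show that a solution can be assembled from polynomials of smaller multiplicity in such a way that only $\ON{sn}$ conditions remain at each stage. This gives a randomized algorithm with cost $\OT{\ell^{\omega-1}sn}$, for every received word and every finite field. In fixed characteristic, we attain the same bound deterministically. At constant rate, the cost of decoding to within $\varepsilon$ of the Johnson radius drops from $\OT{n/\varepsilon^{\omega+1}}$ to $\OT{n/\varepsilon^{\omega}}$, up to factors logarithmic in the field size.
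\end{abstract}

\begin{IEEEkeywords}
Frobenius root, Guruswami--Sudan interpolation, list decoding, polynomial matrix, Reed--Solomon codes.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{T}{he} list decoder of Guruswami and Sudan~\cite{GS}, which refines that of Sudan~\cite{Sudan}, corrects errors in a Reed--Solomon code up to the Johnson radius. Its expensive part is the search for a polynomial $Q(x,y)$ of small weighted degree and of $y$-degree at most $\ell$ that passes through $n$ points with multiplicity $s$. Zeh, Gentner and Augot~\cite{ZGA} extended the Key Equations of Roth and Ruckenstein~\cite{RR} to this problem and solved the resulting Block-Hankel system in $\ON{\ell s^4n^2}$ operations. Lattice methods are quasi-linear in $n$~\cite{Alek} and reach $\OT{\ell^\omega sn}$~\cite{CH}. Chowdhury \emph{et al.}~\cite{CJNSV} applied fast structured linear algebra to the equations of~\cite{ZGA} and obtained $\OT{\ell^{\omega-1}s^2n}$ with a randomized algorithm. Jeannerod \emph{et al.}~\cite{JNSV17,JNSV16} achieved this bound deterministically. To our knowledge, it has not been improved since.

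In this paper, we lower the cost by a factor of $s$, to
\begin{equation}\label{eq_main}
\OT{\ell^{\omega-1}sn}.
\end{equation}
Over an arbitrary finite field our algorithm is randomized, and it is of Las Vegas type for the usual decoding parameters (Theorem~\ref{thm_gen}). In fixed characteristic, for instance over $\mathrm{GF}(2^e)$, it is deterministic (Theorem~\ref{thm_det}). No genericity is assumed. At constant rate we have $\ell=\Theta(s)$, so the exponent of $s$ falls from $\omega+1$ to $\omega$. Any $\omega>9/4$ may be used~\cite{OAI,DLSW}, and $Q(x,y)$ itself has $\Theta(s^2n)$ coefficients.

The saving arises as follows. We write $Q(x,y)$ in terms of polynomials that solve a scaled-down problem. The resulting candidates miss the required multiplicity only by a constant, so all but $\ON{sn}$ of the conditions hold automatically. The remaining conditions involve few coefficients of each candidate. We compute only these coefficients, and we never write down a whole basis.

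Several ingredients come from earlier work. Trifonov~\cite{Trif} raises the multiplicity by repeated squaring of ideals, using random products of explicit basis elements; his method has heuristic cost $\ON{s^3n^2}$ (see~\cite[Table~1]{CJNSV}). Senger~\cite{Senger} uses the characteristic in a different way, to predict factors of the coefficients of $Q(x,y)$. Truncated Gr\"obner bases are used by van der Hoeven and Larrieu~\cite{HL} for generic bivariate ideals. Frobenius roots come from the theory of test ideals. Our Lemma~\ref{lem_sub} and Proposition~\ref{prop_gen} adapt the proofs of subadditivity and of Skoda's theorem for these ideals~\cite{HY,HT,BMS} to vector spaces of polynomials. Recent decoders pass the Johnson radius in polynomial time~\cite{BCPZZ,Jer}; our subject is the cost of the classical bivariate problem.

Section~\ref{sec_def} fixes the notation and collects the tools. The deterministic algorithm, which is the simpler one, is given in Section~\ref{sec_det}. Section~\ref{sec_gen} treats arbitrary finite fields and the consequences for decoding. Section~\ref{sec_concl} states what remains open.

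\section{Definitions and Preliminaries}\label{sec_def}

We put $[n]=\{1,\dots,n\}$, $[n]_0=\{0,\dots,n-1\}$ and $a^+=\max(a,0)$. Let $\F$ be a finite field of characteristic $p$. We count operations in $\F$, including the drawing of a random element. The notation $\widetilde{\mathcal O}$ hides powers of $\log(2\ell sn)$. We fix a constant $2<\omega\le3$ such that $M\times M$ matrices can be multiplied in $\ON{M^\omega}$ operations. For polynomial entries of degree less than $d$, the cost is then $\OT{M^\omega d}$. Products of univariate and bivariate polynomials, simultaneous remainders, Chinese remaindering and Taylor shifts take quasi-linear time~\cite{GG}.

\subsection{The Interpolation Problem}

Consider a Generalized Reed--Solomon code of length $n$ and dimension $k$ with distinct locators $\alpha_1,\dots,\alpha_n\in\F$. Let $\beta_i$ be the $i$th received symbol divided by its column multiplier. We call the $(\alpha_i,\beta_i)$ \emph{the points}. Put $w=k-1<n$ and let $\wdeg$ denote the $(1,w)$-weighted degree. A polynomial has multiplicity at least $m$ at $(\alpha,\beta)$ if it lies in the ideal $(x-\alpha,y-\beta)^m$. If no point is named, we mean all $n$ points.

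\begin{definition}[Interpolation Module]
The $\F[x]$-module $\Mod(L,m)$ consists of all $P\in\F[x,y]$ with $\deg_yP\le L$ and multiplicity at least $m$. A basis $(B_i)$ of an $\F[x]$-submodule of $\F[x,y]$ is \emph{reduced} if
\[
\wdeg\sum_iu_iB_i=\max_i\,(\deg u_i+\wdeg B_i)
\]
for all $u_i\in\F[x]$.
\end{definition}

The module $\Mod(L,m)$ has rank $L+1$ and has a reduced basis (see e.g.~\cite{JNSV16}). Such a basis contains a nonzero element of least weighted degree.

\begin{problem}[Minimal Interpolation]\label{prob}
Given the points, $w$ and integers $1\le s\le\ell$, find a nonzero $Q\in\Mod(\ell,s)$ of least weighted degree. We denote this degree by $\mu$.
\end{problem}

Decoding up to radius $\tau$ requires $\wdeg Q<s(n-\tau)$. Such a polynomial exists if
\begin{equation}\label{eq_count}
\sum_{j=0}^{\ell}\big(s(n-\tau)-jw\big)>\binom{s+1}{2}n .
\end{equation}
The assumption $s\le\ell$ is no restriction~\cite{CJNSV}.

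Counting monomials shows that, for every integer $\lambda\ge0$, some nonzero $S_\lambda$ vanishes at the points and satisfies
\[
\deg_yS_\lambda\le\lambda,\qquad \wdeg S_\lambda\le \frac n{\lambda+1}+w\lambda .
\]
We use this to discard needlessly large values of $\ell$. Let $w\ge1$ and $\ell>2s\sqrt{n/w}$. The polynomial $S_\lambda^s$ with $\lambda=\lfloor\sqrt{n/w}\rfloor$ shows that $\mu\le2s\sqrt{nw}$. Hence every solution has $y$-degree at most $2s\sqrt{n/w}$. If $w=0$ and $\ell\ge sn$, then $\prod_i(y-\beta_i)^s$ is a solution. We may therefore assume that $\ell\le2sn$ and $w\ell^2\le4s^2n$.

We measure degrees in the unit
\[
t=\lceil 2sn/\ell+w\ell/s\rceil .
\]
It satisfies $w\le t$ and $2sn\le\ell t\le8sn$, so~\eqref{eq_main} is the same as $\OT{\ell^\omega t}$. Finally, let $S=S_{\lfloor\ell/(2s)\rfloor}$. Then
\begin{equation}\label{eq_S}
\deg_yS\le\frac{\ell}{2s},\qquad\wdeg S\le t,\qquad\mu\le st,
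\end{equation}
where the last bound follows from $S^s\in\Mod(\ell,s)$.

\subsection{Jets and Residue Vectors}

\begin{definition}[Jets]
If $P$ has multiplicity at least $m$, its \emph{$(m,b)$-jets} are the polynomials
\[
J_i(P)=z^{-m}P(\alpha_i+z,\beta_i+zy)\bmod z^b,\quad i\in[n].
\]
\end{definition}

The jets have $y$-degree less than $m+b$. Their coefficients are the Hasse derivatives of $P$ of total order $m,\dots,m+b-1$. For $c\le b$, the multiplicity of $P$ is at least $m+c$ if and only if all jets vanish modulo $z^c$. For $u\in\F[x]$ we have $J_i(uP)\equiv u(\alpha_i+z)J_i(P)$. With $z=x-\alpha_i$, we can thus regard $J_i(P)$ as a list of $m+b$ residues modulo $(x-\alpha_i)^b$.

More generally, fix a list of moduli of the form $(x-a)^e$. A \emph{residue vector} consists of one residue for each modulus, written in powers of $x-a$. For a shift $\mathbf d=(d_j)$, the $\mathbf d$-degree of a polynomial vector $(u_j)$ is $\max_j(\deg u_j+d_j)$, and $\mathbf d$-reduced bases are defined as above.

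\begin{lemma}[Linear Algebra]\label{lem_la}
Let $M\le\sigma$. Suppose that the moduli have total degree at most $\sigma$ and that at most $M$ of them share any one root. Given at most $M$ residue vectors $E_j$, each of the following takes $\OT{M^{\omega-1}\sigma}$ operations, deterministically.
\begin{enumerate}
\item For any shift $\mathbf d$, compute a matrix whose rows are a $\mathbf d$-reduced basis of $\{(u_j):\sum_ju_jE_j=0\}$ and whose column degrees sum to at most $\sigma$.
\item Given a matrix $\mathbf U$ over $\F[x]$ with at most $M$ rows and with column degrees summing to at most $\sigma$, compute all vectors $\sum_jU_{i,j}E_j$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Part 1) is~\cite[Theorem~1.3 and Lemma~2.1]{JNSV16}. Part 2) is a standard partial linearization, as used there. Let $d=\lceil\sigma/M\rceil$. Cut the columns of $\mathbf U$ into at most $2M$ columns of degree less than $d$, and replace each $E_j$ by the matching vectors $E_j,x^dE_j,x^{2d}E_j,\dots$. For each $c\in[M]$, combine the $c$th residues of all roots into one polynomial by Chinese remaindering. The residue vectors now form a polynomial matrix with at most $M$ columns, whose degrees sum to at most $\sigma$. Cut these columns in the same way. One product of matrices of size at most $2M$ and degree less than $d$, followed by recombination and remaindering, gives the result.
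\end{IEEEproof}

\subsection{Frobenius Roots}

\begin{definition}[Frobenius Roots~\cite{BMS}]
Let $q$ be a power of $p$. The \emph{$q$-roots} $\Lambda_{a,e}P$ of $P\in\F[x,y]$, for $a,e\in[q]_0$, are defined by
\begin{equation}\label{eq_roots}
P=\sum_{a,e\in[q]_0}x^ay^e\,(\Lambda_{a,e}P)(x^q,y^q).
\end{equation}
\end{definition}

\begin{lemma}\label{lem_roots}
The maps $\Lambda_{a,e}$ are $\F$-linear and have the following properties.
\begin{enumerate}
\item $\Lambda_{a,e}\big(R\cdot P(x^q,y^q)\big)=P\cdot\Lambda_{a,e}R$ for all $P,R$.
\item $\wdeg\Lambda_{a,e}P\le(\wdeg P)/q$ and\\ $\deg_y\Lambda_{a,e}P\le(\deg_yP-e)/q$.
\item If $P$ has multiplicity at least $m$ at $(\alpha,\beta)$, then $\Lambda_{a,e}P$ has multiplicity greater than $m/q-2$ at $(\alpha^q,\beta^q)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Only 3) is not immediate. The polynomial $P$ is a linear combination of products $(x-\alpha)^i(y-\beta)^j$ with $i+j\ge m$. Such a product is a multiple of $(x^q-\alpha^q)^{\lfloor i/q\rfloor}(y^q-\beta^q)^{\lfloor j/q\rfloor}$. By 1), its $q$-roots are multiples of $(x-\alpha^q)^{\lfloor i/q\rfloor}(y-\beta^q)^{\lfloor j/q\rfloor}$, and $\lfloor i/q\rfloor+\lfloor j/q\rfloor>m/q-2$.
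\end{IEEEproof}

If $q$ is a power of $|\F|$, then $P(x^q,y^q)=P^q$ and $(\alpha_i^q,\beta_i^q)=(\alpha_i,\beta_i)$.

\section{The Interpolation Step in Small Characteristic}\label{sec_det}

\subsection{Reformulation with $p$-Roots}

Let $\Mod_j(L,m)$ denote the interpolation module for the points $(\alpha_i^{p^j},\beta_i^{p^j})$. Their first coordinates are again distinct.

\begin{proposition}[Reformulation]\label{prop_det}
Let $L\ge m\ge2p$ and $m'=\lfloor m/p\rfloor-1$. For $e\in[p]_0$, let $(B_{e,i})_i$ be a reduced basis of $\Mod_{j+1}(\lfloor(L-e)/p\rfloor,m')$. Then the $L+1$ polynomials
\[
P_{e,i}=y^eB_{e,i}(x^p,y^p)
\]
are a reduced basis of a module $\mathcal N$ with
\[
\Mod_j(L,m)\subseteq\mathcal N\subseteq\Mod_j(L,pm').
\]
\end{proposition}
\begin{IEEEproof}
The second inclusion follows from $x^p-\alpha^p=(x-\alpha)^p$ and the same identity in $y$. Given $u_{e,i}\in\F[x]$, write $u_{e,i}=\sum_{a<p}x^av_{a,e,i}(x^p)$. Then
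\begin{equation}\label{eq_split}
\sum_{e,i}u_{e,i}P_{e,i}=\sum_{a,e}x^ay^e\Big(\sum_iv_{a,e,i}B_{e,i}\Big)(x^p,y^p).
\end{equation}
By Lemma~\ref{lem_roots} with $q=p$, every element of $\Mod_j(L,m)$ has this form. The $p^2$ terms on the right have disjoint sets of monomials. Hence the weighted degree of~\eqref{eq_split} is the maximum of $a+we+p(\deg v_{a,e,i}+\wdeg B_{e,i})$. This equals the maximum of $\deg u_{e,i}+\wdeg P_{e,i}$.
\end{IEEEproof}

Since $m-pm'<2p$, only $\ON{pmn}$ conditions separate $\Mod_j(L,m)$ from $\mathcal N$. They can be read off from jets. If $J'$ is the $(m',4)$-jet of $B_{e,i}$ at $(\alpha^p,\beta^p)$, then the $(pm',4p)$-jet of $P_{e,i}$ at $(\alpha,\beta)$ is
\begin{equation}\label{eq_jet}
(\beta+zy)^e\,J'(z^p,y^p)\bmod z^{4p}.
\end{equation}

\subsection{A Deterministic Algorithm}

Put $m_0=s$ and $m_{j+1}=\lfloor m_j/p\rfloor-1$, up to the first index $j^*$ with $m_{j^*}<2p$. \emph{Level} $0$ consists of the module $\Mod_0(\ell,s)$. Level $j\ge1$ consists of the two modules $\Mod_j(L,m_j)$ with $L=\lfloor\ell/p^j\rfloor$ and $L=\lfloor\ell/p^j\rfloor-1$. At every level, $1\le m_j\le s/p^j$ and $m_j\le L$. Applied to a module of level $j<j^*$, Proposition~\ref{prop_det} refers only to modules of level $j+1$.

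\begin{algo}[Problem~\ref{prob} in Characteristic $p$]\label{alg_det}
For $j=j^*,\dots,0$ and each module $\Mod_j(L,m_j)$ of level $j$, perform Steps 1)--3). Then perform Step 4).
\begin{enumerate}
\item If $j=j^*$, let $(P_i)=(1,y,\dots,y^L)$ and $\hat m=0$. Otherwise let $(P_i)$ be the basis of Proposition~\ref{prop_det} and $\hat m=pm_{j+1}$. Put $c=m_j-\hat m$. Compute the degrees $d_i=\wdeg P_i$ and the $(\hat m,c+4)$-jets of the $P_i$.
\item Compute and store a $\mathbf d$-reduced basis $\mathbf U$ of the relations between these jets modulo $z^c$. It defines the polynomials $B_i=\sum_hU_{i,h}P_h$, which are not expanded.
\item Compute the weighted degrees and the $(m_j,4)$-jets of the $B_i$.
\item Expand a polynomial $B_i$ of level $0$ that has least weighted degree, and return it.
\end{enumerate}
\end{algo}

\begin{theorem}[Algorithm~\ref{alg_det}]\label{thm_det}
Over a finite field of characteristic $p$, Algorithm~\ref{alg_det} solves Problem~\ref{prob} deterministically in $\OT{p\,\ell^{\omega-1}sn}$ operations.
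\end{theorem}
\begin{IEEEproof}
By induction, the $P_i$ are a reduced basis of a module between $\Mod_j(L,m_j)$ and $\Mod_j(L,\hat m)$. The relations in Step 2) are exactly the combinations of multiplicity at least $m_j$. Hence the $B_i$ are a reduced basis of $\Mod_j(L,m_j)$, and their weighted degrees are the $\mathbf d$-degrees of the rows of $\mathbf U$. This proves correctness.

We have $c+4\le2p+3\le4p$, so~\eqref{eq_jet} supplies the jets in Step 1) for $j<j^*$. For $j=j^*$ they are truncated powers of the linear forms $\beta+zy$. In both cases the cost is quasi-linear in their size. The jets of one polynomial form a residue vector with $m_j+4$ moduli per point and total degree at most
\[
\sigma_j=n(m_j+4)(2p+3)=\ON{p\,sn/p^j}.
\]
Step 2) is Lemma~\ref{lem_la}.1. For Step 3), we apply Lemma~\ref{lem_la}.2 and divide by $z^c$. We can always take $M=\ell+4$ and $\sigma=\ON{psn}$. As there are $\ON{\log 2s}$ modules, these steps are within the stated bound.

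It remains to describe Step 4). A \emph{task} at level $j$ is to expand $\sum_iv_iB_i$ for a given vector $\mathbf v$. We compute $\mathbf u=\mathbf v\mathbf U$. At level $j^*$ this is the answer. Otherwise~\eqref{eq_split} yields $p^2$ tasks at level $j+1$, whose answers only have to be interleaved. So level $j$ has $p^{2j}$ tasks, each for a polynomial of weighted degree at most $\mu/p^j\le st/p^j$. Since the bases are reduced, this also bounds the degree of $\mathbf v$.

We treat all tasks for the same matrix $\mathbf U$ together. Each $\mathbf v$ is cut into at most $2s/p^j$ vectors of degree less than $t$, which gives at most $2sp^j$ rows. The matrix $\mathbf U$ has size $\ON{\ell/p^j}$, and its column degrees sum to at most $\sigma_j=\ON{pt\cdot\ell/p^j}$. It can therefore be cut into $\ON{\ell/p^j}$ columns of degree less than $pt$. Since $s\le\ell$, the product splits into $\ON{p^{2j}}$ square products of size $\ON{\ell/p^j}$. They cost
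\[
\OT{p^{2j}(\ell/p^j)^\omega\,pt}\subseteq\OT{p\,\ell^\omega t},
\]
as required.
\end{IEEEproof}

\subsection{Example: A Code over $\mathrm{GF}(256)$}

Take $n=255$, $k=64$, $s=30$ and $\ell=60$. The original problem prescribes $465$ Hasse derivatives at each point. The levels of Algorithm~\ref{alg_det} have multiplicities $30$, $14$, $6$, $2$ and $y$-degree bounds $\{60\}$, $\{30,29\}$, $\{15,14\}$, $\{7,6\}$. At level $0$ the candidates already have multiplicity $28$, so only the $29+30=59$ derivatives of orders $28$ and $29$ remain. At the other levels, each module needs $27$, $11$ and $3$ derivatives per point, respectively.

\section{The Interpolation Step over an Arbitrary Finite Field}\label{sec_gen}

For large $p$, Algorithm~\ref{alg_det} gains nothing. We now use Frobenius roots only in the proofs. They show that ordinary products can take the place of the substitution $P\mapsto P(x^p,y^p)$. We fix an integer constant
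\begin{equation}\label{eq_r}
r\ge\max\big(16,\;2^{1+1/(\omega-2)}\big).
\end{equation}
Throughout this section, $q$ is a sufficiently large power of $|\F|$.

\subsection{Reformulation with Three Auxiliary Polynomials}

A \emph{type} is a triple $C=(D,L,m)$ of nonnegative integers. It defines the vector space
\[
V(C)=\{P\in\Mod(L,m):\wdeg P\le D\}.
\]
With $C$ we associate two smaller types,
\begin{align*}
C'&=(D',L',m')=\big(\lfloor D/r\rfloor,\lfloor L/r\rfloor,(\lfloor m/r\rfloor-2)^+\big),\\
C''&=(D'',L'',m'')=\big(2D',2L',(2m'-1)^+\big).
\end{align*}
For a vector space $H$ of polynomials, $H^c$ denotes the span of all products of $c$ elements of $H$. Following Northcott and Rees~\cite{NR}, we call a triple $(f,g,h)$ of elements of $H$ a \emph{reduction} of $H$ if
\[
H^{c+1}=fH^c+gH^c+hH^c\quad\text{for some }c\ge0.
\]
For $\mathbf a=(a_1,a_2,a_3)$ we write $|\mathbf a|=a_1+a_2+a_3$ and $F_{\mathbf a}=f^{a_1}g^{a_2}h^{a_3}$.

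\begin{proposition}[Reformulation]\label{prop_gen}
If $(f,g,h)$ is a reduction of $H=V(C')$, then
\begin{equation}\label{eq_incl}
V(C)\subseteq\sum_{i,e\in[r]_0}\ \sum_{|\mathbf a|=r-2}x^iy^e\,F_{\mathbf a}\,V(C'').
\end{equation}
\end{proposition}

The proof needs the following lemma.

\begin{lemma}\label{lem_sub}
We have $V(C)\subseteq\sum_{i,e\in[r]_0}x^iy^eH^r$.
\end{lemma}
\begin{IEEEproof}
Let $Q\in V(C)$ and $q>r\max(D,L,m)$. Write $q=q_1+\dots+q_r$ with integers satisfying $|q_j-q/r|<1$. By Lemma~\ref{lem_roots}, every $q$-root of $Q^{q_j}$ has weighted degree less than $(D+1)/r$, $y$-degree less than $(L+1)/r$ and multiplicity greater than $m/r-3$. It therefore lies in $H$.

Expand each factor of $Q^q=Q^{q_1}\cdots Q^{q_r}$ by~\eqref{eq_roots}. This writes $Q^q$ as a sum of terms $x^ay^eP^q$ with $P\in H^r$ and $a,e<rq$. Now apply $\Lambda_{0,0}$. It sends $Q^q$ to $Q$. It sends $x^ay^eP^q$ to $x^{a/q}y^{e/q}P$ if $q$ divides $a$ and $e$, and to zero otherwise.
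\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop_gen}]
By Lemma~\ref{lem_sub}, it suffices to show that every $P\in H^r$ lies in $\sum_{|\mathbf a|=r-2}F_{\mathbf a}V(C'')$. We may assume $H\ne0$. Take $c$ as in the definition of a reduction, and take a nonzero $Z\in H^c$. Let $q$ exceed $cD'$ and $cL'$, and hence both partial degrees of $Z$. Iterating the definition gives
\[
ZP^q\in H^{c+rq}=\sum_{|\mathbf b|=rq}F_{\mathbf b}H^c .
\]
If $|\mathbf b|=rq$, then $\sum_j\lfloor b_j/q\rfloor>r-3$. So $\mathbf b=q\mathbf a+\mathbf b'$ with nonnegative vectors satisfying $|\mathbf a|=r-2$ and $|\mathbf b'|=2q$. It follows that
\[
ZP^q=\sum_{|\mathbf a|=r-2}F_{\mathbf a}^{\,q}R_{\mathbf a},\qquad R_{\mathbf a}\in H^{c+2q}.
\]
Let $x^iy^e$ be a monomial of $Z$, with coefficient $\gamma\neq0$. Then $\Lambda_{i,e}Z=\gamma$, and Lemma~\ref{lem_roots}.1 yields
\[
\gamma P=\sum_{|\mathbf a|=r-2}F_{\mathbf a}\,\Lambda_{i,e}R_{\mathbf a}.
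\]
Each $\Lambda_{i,e}R_{\mathbf a}$ has weighted degree at most $(2+c/q)D'<2D'+1$. Likewise its $y$-degree is less than $2L'+1$, and its multiplicity is greater than $2m'-2$. Hence it lies in $V(C'')$.
\end{IEEEproof}

Reductions can be found by random choice.

\begin{lemma}\label{lem_red}
Three independent uniform elements of a space $H=V(D,L,m)$ are a reduction of $H$ with probability at least $1-3(D+L+1)^2/|\F|$.
\end{lemma}
\begin{IEEEproof}
Let $H\neq0$. A basis of $H$ defines a rational map from the plane to a projective space over $\overline\F$. Let $\mathcal Y$ be the closure of its image. This is an irreducible variety of dimension at most $2$. The part of degree $c$ of its homogeneous coordinate ring is $H^c\otimes\overline\F$. The elements of $H$ have total degree at most $D+L$, so $\deg\mathcal Y\le\delta=(D+L+1)^2$ by B\'ezout's theorem.

The elements of $H$ correspond to the linear forms defined over $\F$. Those vanishing on a given nonempty subvariety form a proper subspace, so a uniform form does so with probability at most $1/|\F|$. We cut $\mathcal Y$ successively with $f$, $g$ and $h$. By B\'ezout's inequality, there are at most $\delta$ irreducible components before each cut. Except with probability $3\delta/|\F|$, no cut contains a component, and the final intersection is empty. By the projective Nullstellensatz, $f,g,h$ then generate all parts of large degree of the coordinate ring. This rank condition also holds over $\F$.
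\end{IEEEproof}

\subsection{The Minimal Degree at a Smaller Scale}

To keep the linear systems small, we need the least weighted degree to scale linearly, up to an error $\ON{t}$.

\begin{lemma}[Scaling]\label{lem_scale}
Let $0<\theta\le1$.
\begin{enumerate}
\item The module $\Mod(\lfloor\theta\ell\rfloor,(\lfloor\theta s\rfloor-2)^+)$ contains a nonzero polynomial of weighted degree at most $\theta\mu$.
\item If $P\neq0$ has $y$-degree at most $\theta\ell$ and multiplicity at least $\theta s-8$, then $\wdeg P\ge\theta\mu-20t$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For 1), let $Q$ solve Problem~\ref{prob} and let $q>s$. A nonzero $q$-root of $Q^{\lfloor\theta q\rfloor}$ satisfies the degree bounds and has multiplicity greater than $\theta s-3$.

For 2), the case $\theta s\le10$ is trivial, because then $\theta\mu\le10t$ by~\eqref{eq_S}. Otherwise put $\eta=10/(\theta s)<1$ and consider
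\[
R=P^{\lfloor(1-\eta)q/\theta\rfloor}\,S^{\lfloor2\eta sq\rfloor}.
\]
By~\eqref{eq_S}, we have $\deg_yR\le(1-\eta)q\ell+\eta q\ell=q\ell$ and
\[
\wdeg R\le q\,(\wdeg P+20t)/\theta .
\]
As $q$ grows, the multiplicity of $R$ divided by $q$ has limit inferior at least
\[
(1-\eta)(s-8/\theta)+2\eta s\ \ge\ s+2/\theta\ \ge\ s+2 .
\]
For large $q$, a nonzero $q$-root of $R$ therefore lies in $\Mod(\ell,s)$. This gives $\mu\le(\wdeg P+20t)/\theta$.
\end{IEEEproof}

\begin{definition}[Scale]
A type $C=(D,L,m)$ has \emph{scale} $\theta\in(0,1]$ if
\[
D\le\theta st,\qquad L\le\theta\ell,\qquad\theta s-8\le m\le\theta s .
\]
It is \emph{tight} at this scale if, in addition, $D\le\theta\mu+40t$.
\end{definition}

If $C$ has scale $\theta$, then $C'$ has scale $\theta/r$ and $C''$ has scale $2\theta/r$. Indeed, $m'\ge(\theta s-8)/r-3$ and $m''\ge2(\theta s-8)/r-7$, and $r\ge16$. If $C$ is tight, so are $C'$ and $C''$.

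We say that polynomials $B_i\in V(C)$ \emph{generate} $V(C)$ if every element of $V(C)$ equals $\sum_iu_iB_i$ for some $u_i\in\F[x]$ of degree at most $60t$. If $m=0$, then $D\le\theta st\le8t$, so the monomials $y^j$ contained in $V(C)$ generate it.

\begin{lemma}\label{lem_gen}
Let $C$ be tight. Then $2L+2$ independent uniform elements of $V(C)$ generate it with probability at least $1-(L+1)(120t+1)/|\F|$.
\end{lemma}
\begin{IEEEproof}
Take a reduced basis of $\Mod(L,m)$, and let $(A_i)$ be those of its elements for which $e_i=D-\wdeg A_i\ge0$. By Lemma~\ref{lem_scale}.2, $e_i\le60t$. The space $V(C)$ consists of the sums $\sum v_iA_i$ with $\deg v_i\le e_i$. Let $W\supseteq V(C)$ be the space of these sums with $\deg v_i\le e_i+60t$.

For $B_1,\dots,B_{2L+2}\in V(C)$, consider the linear map $(u_j)\mapsto\sum u_jB_j$ from vectors of degree at most $60t$ to $W$. It is onto if the $B_j$ include all $A_i$ and all $x^{e_i}A_i$. Hence one of its minors of order $\dim W$ is a nonzero polynomial in the coordinates of the $B_j$. This polynomial has degree $\dim W\le(L+1)(120t+1)$, and the Schwartz--Zippel lemma applies.
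\end{IEEEproof}

\subsection{Sampling from a Space of Given Type}

The products in~\eqref{eq_incl} slightly violate all three constraints of $C$. We therefore supplement the jets by the top coefficients for the weighted degree and for the $y$-degree.

\begin{definition}[Border]
The \emph{border of depth $b$} of $P\in V(C)$, with respect to $C=(D,L,m)$, consists of the $(m,b)$-jets $J_i(P)$ and of
\begin{align*}
X(P)&=z^DP(1/z,\,y/z^w)\bmod z^{bt},\\
Y(P)&=z^LP(x,\,1/z)\bmod z^b .
\end{align*}
\end{definition}

Two rules follow directly from the definition.
\begin{itemize}
\item \emph{Products.} The border of $P_1P_2$ for the type $C_1+C_2$ is the truncated product of the borders of $P_1$ for $C_1$ and of $P_2$ for $C_2$.
\item \emph{Change of type.} Let $\widetilde C=(D+\delta_1,L+\delta_2,m-\delta_3)$ with $\delta_j\ge0$. Passing from $C$ to $\widetilde C$ multiplies $X$, $Y$ and $J_i$ by $z^{\delta_1}$, $z^{\delta_2}$ and $z^{\delta_3}$. An element of $V(\widetilde C)$ lies in $V(C)$ if and only if its three expansions, before truncation, are divisible by these powers.
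\end{itemize}

Put $N=(r+60)t$ and $b_0=3r+60$. The next algorithm consists of two procedures. $\Sam(C)$ returns three explicit elements of $V(C)$. $\Gen(C,b)$ returns a family of elements of $V(C)$ in implicit form, together with their borders of depth $b$.

\begin{algo}[Sampling]\label{alg_sample}
\emph{Procedure} $\Gen(C,b)$:
\begin{enumerate}
\item If $m=0$, return the monomials $y^j\in V(C)$ and their borders.
\item Obtain $(f,g,h)$ from $\Sam(C')$ and $(B''_i)$ from $\Gen(C'',b+b_0)$.
\item Let $P_1,\dots,P_K$ be the products $y^eF_{\mathbf a}B_i''$ with $e\in[r]_0$ and $|\mathbf a|=r-2$. Compute their borders of depth $b+b_0$ for the type
\[
\widehat C=(D+rt,\ L+r,\ \hat m),\qquad\hat m=(m-3r)^+.
\]
\item Draw $2L+3$ independent uniform vectors from
\[
\mathcal U=\Big\{\mathbf u\in\F[x]^K:\deg\mathbf u\le N,\ \sum_ju_jP_j\in V(C)\Big\}.
\]
Let $\mathbf U$ be the matrix with these rows.
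\item Return the polynomials $B_i=\sum_jU_{i,j}P_j$ and their borders. They are represented by $\mathbf U$, $f$, $g$, $h$ and the representation of $(B''_i)$.
\end{enumerate}
\emph{Procedure} $\Sam(C)$: If $m=0$, draw three uniform elements of $V(C)$ coefficient by coefficient. Otherwise run $\Gen(C,0)$ and expand $B_1,B_2,B_3$.
\end{algo}

The products in Step 3) do lie in $V(\widehat C)$. Their weighted degree is at most $rD'+rw$, and their $y$-degree is at most $rL'+r$. Their multiplicity is at least $rm'-1\ge m-3r$.

\begin{proposition}[Algorithm~\ref{alg_sample}]\label{prop_sample}
Let $C$ have scale at least $1/(rs)$. Then $\Sam(C)$ returns three elements of $V(C)$ after $\OT{\ell^\omega t}$ operations. If $C$ is tight and $V(C)\ne0$, the first of them is zero with probability at most $(2\ell sn)^{\ON{1}}/|\F|$.
\end{proposition}
\begin{IEEEproof}
The outputs lie in $V(C)$ by construction. A call recurses only if $m\ge1$, and then its scale is at least $1/s$. So every scale $\theta$ that occurs is at least $1/(rs)$, and every depth $b$ is $\ON{\log2s}$. At scale $\theta$ we thus have
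\[
L+1,\,K=\ON{\theta\ell},\quad m+1=\ON{\theta s},\quad D+t=\ON{\theta st}.
\]
The three parts of a border have at most $bt(L+1)$, $b(D+1)$ and $nb(m+b)$ coefficients. Since $s\le\ell$ and $sn\le\ell t$, each of these numbers is $\OT{\theta\ell t}$. We first show that one call at scale $\theta$ costs $\OT{(\theta\ell)^\omega t}$, not counting its recursive calls.

\emph{Steps 1) and 3).} The border of a monomial $y^j$ is computed in time quasi-linear in its size. For $f,g,h$, the parts $X$ and $Y$ are read off. For the jets, we expand each coefficient in $y$ to order $m'+b+b_0$ at all $\alpha_i$, and then perform one Taylor shift in $y$ per point. This costs $\OT{\theta\ell(\theta st+\theta sn)}$. The borders of the $P_j$ follow from the two rules, at cost $\OT{\theta\ell t}$ each. The total is $\OT{(\theta\ell)^2t}$.

\emph{Step 4).} If $\deg\mathbf u\le N$, then $P=\sum u_jP_j$ has type $\widetilde C=(D+\delta_1,L+\delta_2,m-\delta_3)$, where
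\[
\delta_1=rt+N\le b_0t,\quad\delta_2=r,\quad\delta_3=m-\hat m\le3r .
\]
Its border for this type is given by
\begin{equation}\label{eq_border}
\begin{split}
X(P)&\equiv\textstyle\sum_jz^Nu_j(1/z)\,X(P_j),\\
Y(P)&\equiv\textstyle\sum_ju_j(x)\,Y(P_j),\\
J_i(P)&\equiv\textstyle\sum_ju_j(\alpha_i+z)\,J_i(P_j).
\end{split}
\end{equation}
We express the three divisibility conditions for $P\in V(C)$ as congruences over $\F[x]$.
\begin{itemize}
\item The condition on $J_i(P)$ consists of $m$ congruences modulo $(x-\alpha_i)^{\delta_3}$.
\item The condition on $Y(P)$ consists of $r$ polynomial identities of degree at most $D+\delta_1$. We impose them modulo $x^{D+\delta_1+1}$.
\item For $0\le e\le L+r$, let $X_{j,e}(z)$ be the coefficient of $y^e$ in $X(P_j)\bmod z^{\delta_1}$, and put $\pi_{j,e}=x^{\delta_1}X_{j,e}(1/x)$. The condition on $X(P)$ says that $\deg\sum_ju_j\pi_{j,e}\le N$ for all $e$. We add unknowns $v_e$ of degree at most $N$ and impose $\sum_ju_j\pi_{j,e}\equiv v_e$ modulo $x^{N+\delta_1+1}$.
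\end{itemize}
The solutions $(\mathbf u,\mathbf v)$ of degree at most $N$ correspond linearly and bijectively to the elements of $\mathcal U$. There are $\ON{\theta\ell}$ unknown polynomials and $\ON{\theta\ell}$ moduli per root, and the moduli have total degree $\ON{\theta\ell t}$. Lemma~\ref{lem_la}.1, with the zero shift, gives a reduced basis of all solutions in $\OT{(\theta\ell)^\omega t}$ operations. Keep its rows of degree $d_i\le N$, and combine them with uniform coefficients of degree at most $N-d_i$. This gives a uniform element of $\mathcal U$. All $2L+3$ draws together take one product of matrices of size $\ON{\theta\ell}$ and degree $\ON{t}$.

\emph{Step 5).} We evaluate the three lines of~\eqref{eq_border}, to depth $b+b_0$, for all rows of $\mathbf U$. Each is an instance of Lemma~\ref{lem_la}.2 with $M=\OT{\theta\ell}$ and $\sigma=\OT{\theta\ell t}$. For the first line we use the matrix $z^N\mathbf U(1/z)$, and for the second the moduli $x^{D+\delta_1+1}$. Division by $z^{\delta_1}$, $z^{\delta_2}$ and $z^{\delta_3}$ gives the borders of depth $b$ for $C$.

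\emph{Expansion.} To expand $\sum_iv_iB_i$ with $v_i\in\F[x,y]$, we compute $\mathbf v\mathbf U$ and collect the terms with the same $\mathbf a$:
\[
\sum_iv_iB_i=\sum_{|\mathbf a|=r-2}F_{\mathbf a}\sum_iv_{\mathbf a,i}B''_i .
\]
The $\binom r2$ inner sums are expanded recursively. After $j$ such steps there are $\binom r2^j$ sums, at scale $\theta_j=(2/r)^j\theta$. Their coefficients have $x$-degree at most $jN$ and $y$-degree at most $jr$. The sums themselves have $x$-degree $\OT{\theta_jst}$ and $y$-degree $\OT{\theta_j\ell}$. For each sum, the vector-matrix product and the multiplications by the $F_{\mathbf a}$ therefore cost $\OT{(\theta_j\ell)^2t}$. Since $\binom r2(2/r)^2\le2$, step $j$ costs $\OT{2^j(\theta\ell)^2t}$. From $\theta_j\ge1/(rs)$ and~\eqref{eq_r} we get
\[
2^j\le(r/2)^{j(\omega-2)}\le(r\theta s)^{\omega-2}.
\]
So an expansion costs $\OT{(\theta\ell)^\omega t}$.

\emph{Total cost.} Regard a call of $\Sam$ and its inner call of $\Gen$ as one node of the recursion tree. A node of scale $\theta$ has at most two children, of scales $\theta/r$ and $2\theta/r$. Hence the scales of all nodes sum to at most $\sum_j(3/r)^j\le2$. The total cost is thus $\OT{\ell^\omega t}$, and there are at most $2rs$ nodes.

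\emph{Probability.} If $C$ is tight, all types in the tree are tight. Say that a node \emph{succeeds} if it returns a reduction (for $\Sam$) or a generating family (for $\Gen$). Consider the nodes in their order of completion, and suppose that all earlier nodes have succeeded. If the current node has $m\ge1$, Proposition~\ref{prop_gen} shows that every element of $V(C)$ is a combination of the $P_j$ with coefficients of degree at most $60t+r-1\le N$. So the linear map $\mathcal U\to V(C)$ is onto, and the $B_i$ are independent and uniform in $V(C)$. If $m=0$, the output is uniform or generating by construction. By Lemmas~\ref{lem_red} and~\ref{lem_gen}, the node fails with probability at most $(2\ell sn)^{\ON1}/|\F|$. Finally, if all nodes below the root succeed, the first output is uniform in $V(C)$. It is then zero with probability at most $1/|\F|$. A union bound completes the proof.
\end{IEEEproof}

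\subsection{The Complete Algorithm}

A tight type can only be written down if $\mu$ is known approximately. We obtain this knowledge one scale at a time. Let $j^*=\lceil\log_2s\rceil+1$ and $\theta_j=2^{-j}$. Put $L_j=\lfloor\theta_j\ell\rfloor$ and $m_0=s$, and put $m_j=(\lfloor\theta_js\rfloor-2)^+$ for $j\ge1$. Let $\mu_j$ be the least weighted degree of a nonzero element of $\Mod(L_j,m_j)$. Then $\mu_0=\mu$ and $\mu_{j^*}=0$.

\begin{algo}[Problem~\ref{prob} over Any Finite Field]\label{alg_main}
\mbox{}
\begin{enumerate}
\item If $|\F|<(2\ell sn)^{\kappa}$, where $\kappa$ is a sufficiently large constant, pass to the smallest extension of at least this size.
\item Put $\tilde\mu_{j^*}=0$. For $j=j^*-1,\dots,0$, let
\[
D_j=\min\big(2\tilde\mu_{j+1}+40t,\ \lfloor\theta_jst\rfloor\big).
\]
By binary search, find the least $D\in\{0,\dots,D_j\}$ for which the first output of $\Sam(D,L_j,m_j)$ is nonzero, and call it $\tilde\mu_j$. If no nonzero output is found, report failure.
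\item Take the nonzero polynomial found for $j=0$ and $D=\tilde\mu_0$. Return one of its nonzero coordinates with respect to a basis of the extension over $\F$.
\end{enumerate}
\end{algo}

\begin{theorem}[Algorithm~\ref{alg_main}]\label{thm_gen}
Over any finite field and for any input, Algorithm~\ref{alg_main} takes an expected number of
\[
\OT{\ell^{\omega-1}sn}
\]
operations. It reports failure or returns a nonzero element of $\Mod(\ell,s)$. With probability at least $1/2$, it solves Problem~\ref{prob}.

If $\mu<s(n-\tau)$, in particular under~\eqref{eq_count}, repeating it until $\wdeg Q<s(n-\tau)$ gives a Las Vegas algorithm for the Guruswami--Sudan interpolation step with the same expected cost.
\end{theorem}
\begin{IEEEproof}
The extension has degree $\ON{\log(2\ell sn)}$. It is constructed in expected polylogarithmic time~\cite[Section~14.9]{GG}, and its arithmetic adds a polylogarithmic factor. The points are defined over $\F$, so the coordinates of an element of $\Mod(L,m)$ over the extension lie in $\Mod(L,m)$ and have no larger weighted degree. In particular, $\mu$ is unchanged.

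Every type used in round $j$ has scale $\theta_j\ge1/(4s)$. There are polylogarithmically many calls of $\Sam$. Proposition~\ref{prop_sample} thus gives the cost and shows that any output lies in $\Mod(\ell,s)$.

Lemma~\ref{lem_scale} gives $\theta_j\mu-20t\le\mu_j\le\theta_j\mu$ for all $j$. Hence
\[
\mu_j\ \le\ \theta_j\mu\ \le\ 2\mu_{j+1}+40t\ \le\ \theta_j\mu+40t ,
\]
and also $\mu_j\le\theta_jst$. Suppose that $\tilde\mu_{j+1}=\mu_{j+1}$. Then $\mu_j\le D_j$, and all types used in round $j$ are tight. By Proposition~\ref{prop_sample}, each call decides correctly whether $V(D,L_j,m_j)\ne0$, except with probability $(2\ell sn)^{\ON1}/|\F|$. If all calls in the round do so, then $\tilde\mu_j=\mu_j$. For large $\kappa$, the probability of any wrong decision is at most $1/2$.
\end{IEEEproof}

\subsection{Application to List Decoding}

\begin{corollary}
Under~\eqref{eq_count}, a Las Vegas algorithm lists all codewords within distance $\tau$ of the received word in expected time
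\[
\OT{\ell^{\omega-1}sn+\ell sn\log|\F|}.
\]
If the rate is fixed, $k\geq2$, $0<\varepsilon<1$ and $n-\tau\ge(1+\varepsilon)\sqrt{n(k-1)}$, the list is found in expected time $\OT{\varepsilon^{-\omega}n+\varepsilon^{-2}n\log|\F|}$.
\end{corollary}
\begin{IEEEproof}
Compute $Q$ by Theorem~\ref{thm_gen}. Every wanted message polynomial $\varphi$ satisfies $Q(x,\varphi)=0$~\cite{GS}. Divide $Q$ by the largest possible power of $x$, and let $d=\wdeg Q+1\le sn$.

We use the root-finding algorithm of~\cite[Theorems~1.2 and~2.8]{NRS}. In expected time $\OT{d\ell\log|\F|}$, it returns at most $\ell$ pairs $(\varphi_i,e_i)$ such that $Q(x,\varphi_i+x^{e_i}y)\equiv0\bmod x^d$, and every power series root of $Q$ is congruent to some $\varphi_i$ modulo $x^{e_i}$. If $\varphi$ belongs to the $i$th pair, the nonzero polynomial $Q(x,\varphi+x^{e_i}y)$ is divisible by $x^d$. For $e_i\le w$ its $x$-degree would be less than $d$. So $e_i\ge k$ and $\varphi=\varphi_i\bmod x^k$. We test the at most $\ell$ candidates by encoding them.

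For the second statement, $s=\lceil1/\varepsilon\rceil$ and $\ell=\lfloor s\sqrt{n/w}\rfloor$ satisfy~\eqref{eq_count}.
\end{IEEEproof}

\begin{note}
Re-encoding lowers the earlier bound to $\OT{\ell^{\omega-1}s^2(n-k)}$~\cite{CJNSV}. For $\tau$ at least half the minimum distance $n-w$, the bound~\eqref{eq_main} is asymptotically never larger than this. Indeed, \eqref{eq_count} is equivalent to
\[
2(n-\tau)>n+w+(\ell-s)\Big(\frac ws-\frac n{\ell+1}\Big).
\]
For such $\tau$ it forces $\ell>s$ and $w(\ell+1)<sn$. Hence $n<(1+s/2)(n-w)$.
\end{note}

\section{Conclusion}\label{sec_concl}

We reduced the Guruswami--Sudan interpolation step to a recursion in which each stage has only $\ON{sn}$ linear conditions. Its cost, $\OT{\ell^{\omega-1}sn}$, equals the best known cost of interpolating $sn$ simple points. Unlike the methods of~\cite{JNSV17,JNSV16}, our algorithms return a single polynomial and not an explicit basis.

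We did not reach a cost that is quasi-linear in the size of $Q(x,y)$. At constant rate a factor $s^{\omega-2}$ remains. It can be made smaller than $s^{0.26}$ by~\cite{OAI,DLSW}, and smaller than any positive power of $s$ if the exponent of matrix multiplication is two. For bounded $s$ we do not improve on earlier work. It also remains open whether~\eqref{eq_main} can be attained deterministically in large characteristic, where we rely on random choices in Lemmas~\ref{lem_red} and~\ref{lem_gen}.

\end{document}
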